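\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\mathrm{Gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{stmt}[2]{\par\vspace{.13in}\noindent{\bf #1:} [{\sc #2}]\ }{\par\vspace{.13in}}
\newenvironment{rem}[1]{\par\vspace{.13in}\noindent{\bf Remark #1:}\ }{\par\vspace{.13in}}

\begin{document}

\title{Entropy Bounds for Antiferromagnetic Models,\\ with a Disproof of the Biclique Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sah, Sawhney, Stoner and Zhao conjectured that complete bipartite graphs maximize the normalized number of homomorphisms into every antiferromagnetic weighted graph. This would unify the extremal theorems for independent sets and for proper colorings. The conjecture is shown to be false, even for regular graphs. For every large $d$, there is an antiferromagnetic model in which a 3-colorable $d$-regular graph beats $K_{d,d}$ by a factor of $d^{\Omega(1)}$ per vertex. Conversely, a new entropy inequality shows that the conjectured bound holds for all graphs and all antiferromagnetic models, whatever the number of spins, if each vertex is allowed a factor polynomial in its degree. Thus the largest possible excess of free energy over $K_{d,d}$ has order exactly $\log d$. For irregular graphs, a counterexample on six vertices is also given.
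\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $G=(V,E)$ be a finite simple graph without isolated vertices. Let $F$ be a symmetric matrix with nonnegative entries, indexed by a finite set $\Omega$ of spins. Such a matrix is called a {\it model}, and its partition function on $G$ is the weighted number of homomorphisms
\[
\hom(G,F)=\sum_{x\in\Omega^V}\ \prod_{uv\in E}F(x_u,x_v).
\]
We are interested in how large this number can be when the degrees of $G$ are prescribed. We adopt the following conventions.
\begin{itemize}
\item The degree of $v$ is $d(v)$. Logarithms are natural, $H$ denotes entropy and $I$ denotes mutual information.
\item A model is {\it antiferromagnetic} if it has at most one positive eigenvalue, counted with multiplicity. The models that count independent sets and proper colorings are examples.
\item A model is {\it biclique-maximizing} if, for every $G$,
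\begin{equation}\label{conj}
\hom(G,F)\le\prod_{uv\in E}\hom(K_{d(u),d(v)},F)^{\frac{1}{d(u)d(v)}} .
\end{equation}
\item If $G$ is $d$-regular with $n$ vertices, we write
\[
\gap(G,F)=\frac1n\log\hom(G,F)-\frac1{2d}\log\hom(K_{d,d},F),
\]
so that \eqref{conj} reads $\gap(G,F)\le0$. The supremum of $\gap(G,F)$ over all $d$-regular $G$ and all nonzero antiferromagnetic $F$ is denoted by $\Gamma(d)$.
\end{itemize}

Madiman and Tetali \cite{MT} used their fractional entropy inequalities to bound the number of homomorphisms from an arbitrary graph by a product of biclique counts. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} later proved the sharp bound \eqref{conj} for triangle-free $G$ and every $F$, and for every $G$ when $F$ counts independent sets or colorings. They conjectured that every antiferromagnetic model is biclique-maximizing \cite[Conjecture 1.16]{SSSZ}. We call this the {\it biclique conjecture}. For regular graphs it asserts that $\Gamma(d)=0$. Recent work on it can be found in \cite{LOS,LS}.

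We begin with the form that our results take for regular graphs.

\begin{stmt}{Proposition I}{Regular form}
For all sufficiently large $d$,
\[
\frac{1}{144}\log d-9\ \le\ \Gamma(d)\ \le\ 15\log(ed).
\]
\end{stmt}

Three comments explain the content of this statement.
\begin{enumerate}
\item The lower bound disproves the biclique conjecture for regular graphs. It also shows that no constant factor per vertex can repair it. For even $d$, the graph that beats $K_{d,d}$ is $K_{d/2,d/2,d/2}$.
\item The upper bound does not depend on the number of spins or on the sizes of the weights. Nothing of this kind holds for general models: if $F$ is the $q\times q$ identity matrix and $d\ge2$, then $\gap(K_{d+1},F)\to\infty$ as $q\to\infty$.
\item Lee, Oh and Seo \cite{LOS} proved the inequality $\hom(G,F)^2\le\hom(G\times K_2,F)$ when $G$ is complete and $F$ is antiferromagnetic, and also when $G$ is complete multipartite and $F=K_q$. Since $G\times K_2$ is bipartite, it satisfies \eqref{conj}. Our example therefore shows that their inequality can fail when $G$ is complete tripartite and $F$ is antiferromagnetic.
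\end{enumerate}

The rest of the paper runs as follows. Section~\ref{sec:prelim} collects some simple facts about antiferromagnetic models and operator norms. Section~\ref{sec:ent} contains the main technical result, an entropy inequality for the spins of a vertex and its neighbors. In Section~\ref{sec:count} we combine it with the degree ordering of \cite{MT}, and prove \eqref{conj} for all graphs and all antiferromagnetic models up to the factor $\prod_v(e\,d(v))^{15}$.

Section~\ref{sec:counter} constructs the counterexamples and completes the proof of Proposition I. The constructions can be read independently of Sections~\ref{sec:prelim}--\ref{sec:count}. Section~\ref{sec:hist} describes earlier work and the origins of the ideas that we use, and Section~\ref{sec:disc} lists what remains open.

\section{On Antiferromagnetic Models and Related Concepts}
\label{sec:prelim}

We use two facts from linear algebra. A symmetric matrix whose quadratic form is nonpositive on a hyperplane has at most one positive eigenvalue. Conversely, if $F$ has at most one positive eigenvalue and $g^TFg>0$, then $f^TFf\le0$ whenever $g^TFf=0$.

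For $a\ge1$, let $a'=a/(a-1)$ be the conjugate exponent, with $1'=\infty$.

\begin{stmt}{Definition I}{Operator norm}
For a model $F$ and positive integers $a,b$, let
\[
\|F\|_{a,b}=\max\{f^TFg:\ f,g\ge0,\ \|f\|_{b'}\le1,\ \|g\|_{a'}\le1\}.
\]
This is the norm of $F$ from $\ell^{a'}$ to $\ell^b$. It is symmetric in $a$ and $b$.
\end{stmt}

\begin{stmt}{Lemma I}{Norms and bicliques}
For every model, $\|F\|_{a,b}\le\hom(K_{a,b},F)^{1/(ab)}$.
\end{stmt}

\begin{IEEEproof}
If $g\ge0$ and $\|g\|_{a'}\le1$, then H\"older's inequality on $\Omega^b$ gives
\[
\|Fg\|_b^b=\sum_{y\in\Omega^b}\prod_{j=1}^bg(y_j)\sum_x\prod_{j=1}^bF(x,y_j)
\le\Big[\sum_{y\in\Omega^b}\Big(\sum_x\prod_{j=1}^bF(x,y_j)\Big)^a\Big]^{1/a}
=\hom(K_{a,b},F)^{1/a}.
\]
\end{IEEEproof}

The eigenvalue hypothesis enters our upper bounds only through the next lemma.

\begin{stmt}{Lemma II}{Normal form}
Let $F$ be antiferromagnetic with positive entries, and let $b$ be a positive integer. There are a positive function $h$ on $\Omega$ and Euclidean vectors $\varphi(x)$ with $|\varphi(x)|\le1$ such that
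\[
F(x,y)=h(x)h(y)A(x,y),\qquad A(x,y)=1-\ip{\varphi(x)}{\varphi(y)},
\]
and such that the probability vector $\lambda=h^b/\|h\|_b^b$ satisfies $A\lambda=\one$. In particular, $0<A(x,y)\le2$.
\end{stmt}

\begin{IEEEproof}
Apply Brouwer's fixed point theorem to the map $h\mapsto Fh^{b-1}/\|Fh^{b-1}\|_1$ on the probability simplex. Here powers are entrywise and $h^0=\one$. We obtain a positive $h$ with $Fh^{b-1}=ch$ for some $c>0$. Replacing $h$ by $th$ multiplies $c$ by $t^{b-2}$ and $\|h\|_b^b$ by $t^b$, so we may assume that $c=\|h\|_b^b$. The matrix $A(x,y)=F(x,y)/(h(x)h(y))$ then satisfies $A\lambda=\one$.

Since $A$ is congruent to $F$, it has at most one positive eigenvalue. Also $\lambda^TA\lambda=1$, so the quadratic form of $A$ is nonpositive on vectors with zero sum. Applying this to $f-(\one^Tf)\lambda$ gives $f^TAf\le(\one^Tf)^2$ for every $f$. Thus $\one\one^T-A$ is the Gram matrix of some vectors $\varphi(x)$, and $|\varphi(x)|^2=1-A(x,x)\le1$.
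\end{IEEEproof}

For finitely valued random variables $X,T$ and a positive probability vector $\lambda$, write
\[
D(X|T\,\|\,\lambda)=-\E\log\lambda(X)-H(X|T)
\]
for the conditional relative entropy. Clearly
\begin{equation}\label{addcond}
D(X|T,T'\,\|\,\lambda)=D(X|T\,\|\,\lambda)+I(X;T'|T).
\end{equation}
If $g$ is a positive function that may depend on $T$, then Jensen's inequality gives the Gibbs variational inequality
\begin{equation}\label{gibbs}
\E\log g(X)\le D(X|T\,\|\,\lambda)+\E\log\sum_x\lambda(x)g(x).
\end{equation}

\section{An Entropy Inequality for Stars}
\label{sec:ent}

We need a quadratic substitute for the logarithm.

\begin{stmt}{Lemma III}{Quadratic majorant}
Let $\psi(t)=t-1-\frac14(t-1)^2$. For $0<t\le2$ and $1\le r\le2$,
\[
\log t\le\psi(t)\le tr-1-\tfrac14\log r .
\]
\end{stmt}

\begin{IEEEproof}
The function $\psi(t)-\log t$ vanishes at $t=1$ and has derivative $(t-1)(2-t)/(2t)$. This gives the first inequality. For the second, note that $0\le\log r\le\min\{1,r-1\}$, so
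\[
tr-1-\psi(t)=t(r-1)+\tfrac14(t-1)^2\ge\big[t+\tfrac14(t-1)^2\big]\log r=\tfrac14(t+1)^2\log r\ge\tfrac14\log r .
\]
\end{IEEEproof}

In the next theorem, one should think of $X$ as the spin of a vertex of degree $b$, and of $Y_i$ as the spin of a neighbor of degree $a_i$. No assumption is made on their joint distribution. We write $Y=(Y_1,\ldots,Y_p)$ and $Y_{<i}=(Y_1,\ldots,Y_{i-1})$.

\begin{stmt}{Theorem I}{Star inequality}
Let $F$ be antiferromagnetic with positive entries. Let $p,b,a_1,\ldots,a_p$ be integers with $1\le p\le b\le\min_ia_i$. For any $\Omega$-valued random variables $X,Y_1,\ldots,Y_p$,
\[
\sum_{i=1}^p\Big[\E\log F(X,Y_i)+\frac{H(X|Y)}{b}+\frac{H(Y_i|Y_{<i})}{a_i}\Big]
\le\sum_{i=1}^p\log\|F\|_{a_i,b}+15\log(eb).
\]
\end{stmt}

The plan is to expose $Y_1,\ldots,Y_p$ in turn, and between these steps to reveal, occasionally, a fresh sample of the central spin. The samples make the center nearly uncorrelated with the next neighbor. They also carry information about $Y$, which has a cost. We do not bound this cost, but cancel it against a gain that comes from Lemma III.

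\begin{IEEEproof}
{\it Step 1: Normalization.} Take $h,A,\varphi,\lambda$ from Lemma II. Put
\[
\mu_i=\frac{h^{a_i}}{\|h\|_{a_i}^{a_i}},\qquad \beta_i=\frac{\|F\|_{a_i,b}}{\|h\|_b\|h\|_{a_i}} .
\]
Substituting $\lambda^{1-1/b}f$ and $\mu_i^{1-1/a_i}g$ for $f$ and $g$ in Definition I shows that
\begin{equation}\label{beta}
\beta_i=\max\Big\{\sum_{x,y}\lambda(x)\mu_i(y)A(x,y)f(x)g(y):\ f,g\ge0,\ \|f\|_{L^{b'}(\lambda)}\le1,\ \|g\|_{L^{a_i'}(\mu_i)}\le1\Big\}.
\end{equation}
The choice $f=g=\one$ gives $\beta_i\ge1$. We have
\[
\E\log h(X)+\frac{H(X|Y)}{b}=\log\|h\|_b-\frac{D(X|Y\,\|\,\lambda)}{b},
\]
and a similar identity holds for each $Y_i$. The theorem is therefore equivalent to
\begin{equation}\label{goal}
L:=\sum_i\E\log A(X,Y_i)-\frac pbD(X|Y\,\|\,\lambda)\le R+15\log(eb),
\end{equation}
where
\[
R=\sum_i\Big[\log\beta_i+\frac{D(Y_i|Y_{<i}\,\|\,\mu_i)}{a_i}\Big].
\]

{\it Step 2: Auxiliary samples.} Let $\Omega^+=\Omega\cup\{*\}$, where the new spin has $\varphi(*)=0$, $A(*,y)=1$ and $\lambda(*)=1$. Thus $\lambda$ has total mass $2$ on $\Omega^+$. Define
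\[
\zeta(Y)=\sum_{x\in\Omega^+}\lambda(x)\prod_iA(x,Y_i)^{b/p},\qquad
\pi_Y(x)=\frac{1}{\zeta(Y)}\prod_iA(x,Y_i)^{b/p}.
\]
By \eqref{gibbs}, $L\le\frac pb\,\E\log\zeta(Y)$. The new spin ensures that $\zeta(Y)\ge1$. Hence $\pi_Y$ is a probability density with respect to $\lambda$ on $\Omega^+$, and $0<\pi_Y\le2^b$. Let $\ell_Y(x)$ be the least $\ell\in\{0,\ldots,b\}$ with $\pi_Y(x)\le2^\ell$.

Equip $\Sigma=\Omega^+\times\{0,\ldots,b\}$ with the measure $\Lambda(x,\ell)=\lambda(x)$, whose total mass is $2b+2$. For $s=(x,\ell)\in\Sigma$, write
\[
\ell(s)=\ell,\qquad w(s)=2^{-\ell/b},\qquad A(s,y)=A(x,y),\qquad
\rho_Y(s)=\pi_Y(x)\one_{\{\ell=\ell_Y(x)\}} .
\]
Then $\rho_Y$ is a probability density with respect to $\Lambda$, and $\rho_Y(s)\le2^{\ell(s)}$.

Given $Y$, let $S,S_1,\ldots,S_p$ be independent samples from this density. By the definition of $\pi_Y$, almost surely
\[
\frac pb\log\zeta(Y)=\sum_i\log\big[w(S)A(S,Y_i)\big]+\frac pb\log\frac{2^{\ell(S)}}{\rho_Y(S)} .
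\]
Since $2^{\ell_Y(x)}\le1+2\pi_Y(x)$, the conditional mean of $2^{\ell(S)}/\rho_Y(S)$ given $Y$ is $\sum_{x\in\Omega^+}\lambda(x)2^{\ell_Y(x)}\le4$. Jensen's inequality and $p\le b$ now give
\begin{equation}\label{s2}
L\le\sum_i\E\log\big[w(S)A(S,Y_i)\big]+\log4 .
\end{equation}

Let $\epsilon_1,\ldots,\epsilon_p$ be independent Bernoulli variables of mean $1/4$, independent of everything else. Let $Z_i=S_i$ if $\epsilon_i=1$, and let $Z_i$ be an erasure symbol otherwise. Define
\[
T_i=(Y_{<i},Z_{<i})\quad(1\le i\le p+1),\qquad J=\sum_{i=1}^pI(Y;S|T_i).
\]
The triples $(Y,T_k,S_k)$ and $(Y,T_k,S)$ have the same law, so $I(Y;Z_k|T_k)=\frac14I(Y;S|T_k)$. Two applications of the chain rule yield
\begin{equation}\label{cost}
\begin{split}
\sum_iI(Y_i;Z_{<i}|Y_{<i})&=\sum_{k<i}I(Y_i;Z_k|Y_{<i},Z_{<k})\\
&\le\sum_{k\le i}I(Y_i;Z_k|Y_{<i},Z_{<k})=\sum_kI(Y;Z_k|T_k)=\frac J4 .
\end{split}
\end{equation}

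{\it Step 3: The cost of the samples.} The conditional density of $S$ given $T_i$ is $\rho_i(s)=\E[\rho_Y(s)|T_i]$, which is again at most $2^{\ell(s)}$. Define
\[
r_i(s)=\Big(\frac{2^{\ell(s)}}{\max\{\rho_i(s),1\}}\Big)^{1/b},\qquad
g_i(y)=\max\Big\{1,\ \sum_s\Lambda(s)\rho_i(s)w(s)r_i(s)A(s,y)\Big\}.
\]
Both functions are determined by $T_i$, and $1\le r_i\le2$. We claim that
\begin{equation}\label{gnorm}
\|g_i\|_{L^{a_i}(\mu_i)}\le(4b+4)^{1/b}\beta_i .
\end{equation}

To see this, note first that $\rho_iwr_i=\rho_i\max\{\rho_i,1\}^{-1/b}$ has norm at most $1$ in $L^{b'}(\Lambda)$. Let $g\ge0$ have norm at most $1$ in $L^{a_i'}(\mu_i)$, and put $u(x)=\sum_y\mu_i(y)A(x,y)g(y)$. By \eqref{beta}, $\sum_{x\in\Omega}\lambda(x)u(x)^b\le\beta_i^b$. Also $u(*)\le1\le\beta_i$. Viewed as a function on $\Sigma$, $u$ therefore has norm at most $(2b+2)^{1/b}\beta_i$ in $L^b(\Lambda)$. By H\"older's inequality and duality, the sum in the definition of $g_i$ has norm at most $(2b+2)^{1/b}\beta_i$ in $L^{a_i}(\mu_i)$. This bound is at least $1$, so taking the maximum with $1$ increases it by a factor of at most $2^{1/a_i}\le2^{1/b}$. This proves \eqref{gnorm}.

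Apply \eqref{gibbs} to $g_i^{a_i}$, conditioning on $T_i$. Using \eqref{addcond}, \eqref{cost}, \eqref{gnorm} and $p\le b\le a_i$, we obtain
\begin{equation}\label{s3}
\sum_i\E\log g_i(Y_i)\le R+\log(4b+4)+\frac{J}{4b}.
\end{equation}

{\it Step 4: The gain for an independent copy.} Put
\[
t_i(s,y)=\frac{w(s)A(s,y)}{g_i(y)}\in(0,2].
\]
Given $T_i$, let $S_i'$ have density $\rho_i$ and be independent of $Y$. The definition of $g_i$ gives $\E[t_i(S_i',Y_i)r_i(S_i')]\le1$. Since $(S_i',T_i)$ and $(S,T_i)$ have the same law, Lemma III implies that
\[
\E\,\psi(t_i(S_i',Y_i))\le-\tfrac14\,\E\log r_i(S).
\]
On the other hand,
\[
\begin{split}
I(Y;S|T_i)=\E\log\frac{\rho_Y(S)}{\rho_i(S)}
&\le\E\log\frac{2^{\ell(S)}}{\rho_i(S)}\\
&\le b\,\E\log r_i(S)+\E\log\Big(1+\frac1{\rho_i(S)}\Big)\\
&\le b\,\E\log r_i(S)+\log(2b+3),
\end{split}
\]
where the last step uses Jensen's inequality and $\E[1/\rho_i(S)]\le\Lambda(\Sigma)$. Summing over $i$ gives
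\begin{equation}\label{s4}
\sum_i\E\,\psi(t_i(S_i',Y_i))\le-\frac{J}{4b}+\frac14\log(2b+3).
\end{equation}

{\it Step 5: Decorrelation.} For $s=(x,\ell)$, let $\hat s=w(s)\,(1,\varphi(x))$, and let $\check y=(1,-\varphi(y))/g_i(y)$. Both vectors have squared length at most $2$, and $t_i(s,y)=\ip{\hat s}{\check y}$. Since $\psi(t)=-\frac54+\frac32t-\frac14t^2$,
\[
\psi(t_i(s,y))=-\tfrac54+\ip{\Phi(s)}{\Psi_i(y)},\qquad
\Phi(s)=(\hat s,\ \hat s\otimes\hat s),\quad
\Psi_i(y)=\big(\tfrac32\check y,\ -\tfrac14\check y\otimes\check y\big).
\]
Here $|\Phi|^2\le6$ and $|\Psi_i|^2\le5$. The function $\Psi_i$ is determined by $T_i$, while $\Phi$ is nonrandom and does not depend on $i$.

Let $M=\E[\Phi(S)|Y]$. Consider the martingale $M_i=\E[M|T_i]=\E[\Phi(S)|T_i]$, which ends at $M_{p+1}=M$, and put $\delta_i=(\E|M_{i+1}-M_i|^2)^{1/2}$. As $\Psi_i(Y_i)$ is determined by $T_{i+1}$,
\begin{equation}\label{cov}
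\begin{split}
\E\,\psi(t_i(S,Y_i))-\E\,\psi(t_i(S_i',Y_i))
&=\E\ip{M-M_i}{\Psi_i(Y_i)}\\
&=\E\ip{M_{i+1}-M_i}{\Psi_i(Y_i)}\le\sqrt5\,\delta_i .
\end{split}
\end{equation}

Given $Y$, the vectors $4\epsilon_j\Phi(S_j)$ are independent, with mean $M$ and second moment at most $24$. The estimator $\frac1k\sum_{j<k}4\epsilon_j\Phi(S_j)$ is a function of $T_k$, so its mean square distance from $M$ is at least that of $M_k$. Hence
\[
\sum_{i=k}^p\delta_i^2=\E|M-M_k|^2\le\frac{24(k-1)}{k^2}+\frac6{k^2}\le\frac{24}k .
\]
Summing over $k$ gives $\sum_ii\delta_i^2\le24\log(ep)$. By the Cauchy--Schwarz inequality,
\[
\sum_i\delta_i\le\Big(\sum_ii\delta_i^2\Big)^{1/2}\Big(\sum_i\frac1i\Big)^{1/2}\le\sqrt{24}\,\log(ep).
\]
Combining this with \eqref{s4}, \eqref{cov} and $\log t\le\psi(t)$, we get
\begin{equation}\label{s5}
\sum_i\E\log t_i(S,Y_i)\le-\frac J{4b}+\frac14\log(2b+3)+11\log(eb).
\end{equation}

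Finally, $w(s)A(s,y)=g_i(y)t_i(s,y)$. Insert \eqref{s3} and \eqref{s5} into \eqref{s2}. The terms involving $J$ cancel, and
\[
L\le R+11\log(eb)+\log4+\log(8b)+\tfrac14\log(5b)\le R+15\log(eb),
\]
because $\log32+\frac14\log5<4$. This is \eqref{goal}.
\end{IEEEproof}

\section{An Application to Counting}
\label{sec:count}

We now show that the biclique conjecture holds up to a polynomial factor at each vertex.

\begin{stmt}{Theorem II}{Graph homomorphisms}
For every graph $G$ without isolated vertices and every antiferromagnetic model $F$,
\[
\begin{split}
\hom(G,F)&\le\prod_{v\in V}\big(e\,d(v)\big)^{15}\prod_{uv\in E}\|F\|_{d(u),d(v)}\\
&\le\prod_{v\in V}\big(e\,d(v)\big)^{15}\prod_{uv\in E}\hom(K_{d(u),d(v)},F)^{\frac1{d(u)d(v)}} .
\end{split}
\]
\end{stmt}

\begin{IEEEproof}
The second inequality is Lemma I. For the first, we may assume that $F\ne0$ and delete all spins whose rows vanish. For $\varepsilon>0$, the matrix $F+\varepsilon(F\one)(F\one)^T$ then has positive entries. It is antiferromagnetic, since its quadratic form is nonpositive on the hyperplane $\one^TFf=0$. By continuity, it suffices to treat models with positive entries.

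Let $X=(X_v)_{v\in V}$ take each value $x$ with probability proportional to $\prod_{uv\in E}F(x_u,x_v)$. Then
\[
\log\hom(G,F)=H(X)+\sum_{uv\in E}\E\log F(X_u,X_v).
\]
As in \cite{MT}, order the vertices by nonincreasing degree, and let $P(v)$ be the set of neighbors of $v$ that precede it. The chain rule gives $H(X)=\sum_vH(X_v|X_{<v})$. Divide the term of each vertex equally among its edges, and assign each edge to its later endpoint. This gives
\[
\log\hom(G,F)=\sum_{v}\sum_{u\in P(v)}\Big[\E\log F(X_v,X_u)+\frac{H(X_v|X_{<v})}{d(v)}+\frac{H(X_u|X_{<u})}{d(u)}\Big].
\]

Fix $v$ with $P(v)=\{u_1<\cdots<u_p\}$ nonempty, and put $Y_i=X_{u_i}$. Since conditioning reduces entropy,
\[
H(X_v|X_{<v})\le H(X_v|Y),\qquad H(X_{u_i}|X_{<u_i})\le H(Y_i|Y_{<i}).
\]
The ordering guarantees that $p\le d(v)\le d(u_i)$. By Theorem I, the inner sum is at most
\[
\sum_{u\in P(v)}\log\|F\|_{d(u),d(v)}+15\log(e\,d(v)).
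\]
Summing over $v$ completes the proof.
\end{IEEEproof}

For regular graphs, Theorem II and Lemma I determine the largest growth rate up to a factor polynomial in $d$.

\begin{stmt}{Corollary I}{Regular graphs}
For every $d\ge1$ and every antiferromagnetic $F$,
\[
\|F\|_{d,d}^{d/2}\le\hom(K_{d,d},F)^{\frac1{2d}}\le\sup_G\hom(G,F)^{\frac1{|V(G)|}}\le(ed)^{15}\|F\|_{d,d}^{d/2},
\]
where the supremum is over $d$-regular graphs. In particular, $\Gamma(d)\le15\log(ed)$.
\end{stmt}

\begin{rem}{1}
The pointwise bound $A\le2$ of Lemma II, together with Lemma I, already gives $\Gamma(d)\le\frac d2\log2$. The work in Theorem I goes into reducing this loss from linear to logarithmic in $d$. The next section shows that the order cannot be reduced further.
\end{rem}

\section{Counterexamples to the Biclique Conjecture}
\label{sec:counter}

\subsection{Regular graphs}

Suppose that a model has many equivalent phases. Each connected graph chooses its phase once, so the number of phases contributes more per vertex to a smaller graph. A 3-colorable $d$-regular graph can have as few as $3d/2$ vertices, whereas $K_{d,d}$ has $2d$. We build an antiferromagnetic model that has, in effect, $d^{\Omega(d)}$ phases, and in which being bipartite is worth only a constant factor per vertex.

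\begin{stmt}{Theorem III}{Failure for regular graphs}
For every sufficiently large $d$ there is an antiferromagnetic model $F$ such that every 3-colorable $d$-regular graph $G$ on $n\le2d$ vertices satisfies
\[
\gap(G,F)\ge\frac1{24}\Big(\frac dn-\frac12\Big)\log d-8 .
\]
\end{stmt}

The model is a discretization of the following kernel. Let
\[
N=\lfloor d/12\rfloor,\qquad B=\{s\in\R^N:\ |s|^2\le\tfrac1{12}\},\qquad W(s,t)=1-|s-t|^2 .
\]
On $\{1,2,3\}\times B$, define
\begin{equation}\label{model}
F_0\big((i,s),(j,t)\big)=W(s,t)-\one_{\{i=j\}}\Big(\frac12+6\ip st\Big).
\end{equation}

\begin{stmt}{Lemma IV}{The kernel}
We have $0\le F_0((i,s),(j,t))\le W(s,t)$, and the restriction of $F_0$ to any finite set of spins is antiferromagnetic.
\end{stmt}

\begin{IEEEproof}
On $B\times B$ we have $|s-t|^2\le\frac13$ and $|\ip st|\le\frac1{12}$. Hence $W\ge\frac23$ and $F_0\le W$. For $i=j$,
\[
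F_0=\tfrac12-|s|^2-|t|^2-4\ip st\ge\tfrac12-\tfrac6{12}=0 .
\]
Let $f$ be a finitely supported real function on the spins, with zero sum. Put $c_i=\sum_sf(i,s)$ and $m_i=\sum_sf(i,s)\,s$. The terms $1$, $|s|^2$ and $|t|^2$ in $W$ contribute nothing to the quadratic form, so
\[
f^TF_0f=2|m_1+m_2+m_3|^2-\frac12\sum_{i=1}^3c_i^2-6\sum_{i=1}^3|m_i|^2\le0
\]
by the Cauchy--Schwarz inequality.
\end{IEEEproof}

For the kernels $W$ and $F_0$, we define $\hom$ by integration, using Lebesgue measure on $B$ and counting measure on $\{1,2,3\}$. Set
\[
\sigma^2=\frac1{2(d+N)},\qquad r=2N\sigma^2=\frac N{d+N},\qquad \kappa=\frac1{1-r}=\frac1{2d\sigma^2},
\]
and
\[
\theta=\frac d2\log(1-r)+\frac N2\log(2\pi e\sigma^2).
\]
For large $d$ we have $\frac1{14}\le r\le\frac1{13}$ and $\kappa\le\frac{13}{12}$. By Taylor's theorem, for $0\le u\le\frac13$,
\begin{equation}\label{taylor}
-2(u-r)^2\le\log(1-u)-\log(1-r)+\kappa(u-r)\le0 .
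\end{equation}

In each of the next two lemmas, every vertex contributes $\theta$, and the graph as a whole contributes a further $\frac N2\log d$, up to an error $O(d)$.

\begin{stmt}{Lemma V}{Upper bound for the biclique}
For large $d$,
\[
\log\hom(K_{d,d},W)\le2d\theta+\frac N2\log(7d).
\]
\end{stmt}

\begin{IEEEproof}
By \eqref{taylor} and $\kappa r=N/d$, on $B\times B$ we have
\[
W(s,t)\le(1-r)\,e^{N/d}\,e^{-\kappa|s-t|^2}.
\]
Use this on each of the $d^2$ edges. Fix the spin of one vertex in $B$, and integrate each of the other $2d-1$ spins over all of $\R^N$. In each of the $N$ coordinates this is a Gaussian integral, whose quadratic form is $\kappa$ times the Laplacian of $K_{d,d}$ with one row and column removed. By the matrix-tree theorem, this minor of the Laplacian is the number of spanning trees of $K_{d,d}$, namely $d^{2d-2}$. Since $\pi/\kappa=2\pi\sigma^2d$,
\[
\begin{split}
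\hom(K_{d,d},W)&\le(1-r)^{d^2}e^{Nd}\,\mathrm{vol}(B)\Big[\frac{(\pi/\kappa)^{2d-1}}{d^{2d-2}}\Big]^{N/2}\\
&=e^{2d\theta}\,\mathrm{vol}(B)\Big(\frac d{2\pi\sigma^2}\Big)^{N/2}.
\end{split}
\]
The uniform distribution on $B$ has second moment at most $\frac1{12}$, and the Gaussian maximizes entropy under a second moment constraint \cite{CT}. Hence $\mathrm{vol}(B)\le(2\pi e/(12N))^{N/2}$. The last display is therefore at most
\[
e^{2d\theta}\Big(\frac{ed}{6r}\Big)^{N/2}\le e^{2d\theta}(7d)^{N/2}.
\]
\end{IEEEproof}

\begin{stmt}{Lemma VI}{Lower bound for small graphs}
For large $d$, every $d$-regular graph $G$ on $n\le2d$ vertices satisfies
\[
\log\hom(G,W)\ge n\theta+\frac N2\log d-6d .
\]
\end{stmt}

\begin{IEEEproof}
Let $\xi_0$ and $\xi_v$, $v\in V$, be independent centered Gaussian vectors in $\R^N$ with covariance $\sigma^2I_N$. Put $X_v=\xi_0+\xi_v$. The vector $X=(X_v)_{v\in V}$ has covariance $\sigma^2(I_n+\one\one^T)\otimes I_N$, and $\det(I_n+\one\one^T)=n+1$. Its density $Q$ thus satisfies
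\begin{equation}\label{dens}
-\log Q(X)=\frac{nN}2\log(2\pi\sigma^2)+\frac N2\log(n+1)+\frac\chi2,
\end{equation}
where $\chi$ is chi-squared with $nN$ degrees of freedom. The variance of $\chi$ is $2nN\le d^2/3$.

For an edge $uv$, let $U_{uv}=|X_u-X_v|^2=|\xi_u-\xi_v|^2$. Each $U_{uv}$, and each $|X_v|^2$, is distributed as $r/N$ times a chi-squared variable with $N$ degrees of freedom. So $U_{uv}$ has mean $r$ and variance $2r^2/N\le1/(6d)$. There are at most $d^2$ edges, each meets fewer than $2d$ edges including itself, and disjoint edges give independent variables. Hence $\sum_{uv\in E}U_{uv}$ has variance at most $d^2/3$.

Consider the four events
\[
X_v\in B\text{ for all }v,\qquad \chi\ge nN-2d,\qquad \sum_{uv\in E}(U_{uv}-r)\le2d,\qquad \sum_{uv\in E}(U_{uv}-r)^2\le d .
\]
Since $r\le\frac1{13}$, the Chernoff bound shows that the first fails with probability at most $2de^{-cN}$, for an absolute constant $c>0$. By Chebyshev's inequality, the second and third each fail with probability at most $\frac1{12}$. By Markov's inequality, the fourth fails with probability at most $\frac16$. For large $d$, their intersection $\mathcal A$ has probability at least $\frac12$.

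On $\mathcal A$, \eqref{taylor} and \eqref{dens} give
\[
\sum_{uv\in E}\log W(X_u,X_v)-\log Q(X)\ge n\theta+\frac N2\log(n+1)-(2\kappa+3)d .
\]
Moreover,
\[
\hom(G,W)\ge\E\Big[\one_{\mathcal A}\,\frac{\prod_{uv\in E}W(X_u,X_v)}{Q(X)}\Big].
\]
The lemma follows, because $n>d$ and $(2\kappa+3)d+\log2\le6d$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem III]
Let $G$ be 3-colorable. Restricting the first coordinates of the spins to one proper coloring gives $\hom(G,F_0)\ge\hom(G,W)$. By Lemma IV, $\hom(K_{d,d},F_0)\le3^{2d}\hom(K_{d,d},W)$. Lemmas V and VI now yield, for large $d$,
\[
\begin{split}
\gap(G,F_0)&\ge\frac N2\Big(\frac1n-\frac1{2d}\Big)\log d-6-\log3-\frac{\log7}{48}\\
&>\frac1{24}\Big(\frac dn-\frac12\Big)\log d-8 .
\end{split}
\]

Let $F_\delta$ be the restriction of $F_0$ to the finite set $\{1,2,3\}\times(B\cap\delta\mathbb Z^N)$. It is antiferromagnetic by Lemma IV. For any fixed graph $G'$, the Riemann sums $\delta^{N|V(G')|}\hom(G',F_\delta)$ converge to $\hom(G',F_0)$ as $\delta\to0$. The limits are positive for $G'=G$ and $G'=K_{d,d}$, and the powers of $\delta$ cancel in the gap. Thus $\gap(G,F_\delta)\to\gap(G,F_0)$. For fixed $d$ there are finitely many graphs to consider, so one small $\delta$ serves for all of them.
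\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition I]
The upper bound is in Corollary I. For the lower bound with $d$ even, apply Theorem III to $K_{d/2,d/2,d/2}$, for which $d/n-\frac12=\frac16$.

For odd $d$, choose an even $m$ with $j=2m-d\in\{1,3\}$. Split the $i$th part of $K_{m,m,m}$ into halves $C_i$ and $C_i'$. For each $i$ modulo $3$, delete a $j$-regular bipartite graph between $C_i'$ and $C_{i+1}$. The resulting graph is 3-colorable and $d$-regular, and has $n\le3(d+3)/2$ vertices. Thus $d/n-\frac12\ge\frac16-O(1/d)$, and Theorem III applies again.
\end{IEEEproof}

\subsection{A graph on six vertices}

If regularity is not required, the conjecture fails already in maximum degree four. Here the mechanism is different: the model can be made to detect the degree of a vertex.

\begin{stmt}{Proposition II}{Failure in small degree}
Let $G$ be a triangle with $0$, $1$ and $2$ pendant edges attached to its three vertices. Then \eqref{conj} fails for $G$ and some antiferromagnetic model with positive entries.
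\end{stmt}

\begin{IEEEproof}
Let $e_2,e_3,e_4$ be unit vectors in the plane with pairwise inner products $-\frac12$. Take one spin of type $1$, with $\varphi=0$. For $i=2,3,4$, take two spins of type $i$, with $\varphi=\pm e_i$. Fix $0<\varepsilon<\frac12$ and a positive integer $t$. Replace each spin of type $i$ by $t^{16-i^2}$ identical copies. For spins $x,y$ of types $i,j$, put
\[
F(x,y)=t^{2i+2j}\big(1-2\varepsilon\ip{\varphi(x)}{\varphi(y)}\big).
\]
This is a rank one matrix minus a positive semidefinite matrix, so it is antiferromagnetic.

Counting copies, a vertex of degree $k\in\{1,2,3,4\}$ that receives type $i$ contributes the factor
\[
t^{16-i^2+2ik}=t^{16+k^2-(k-i)^2}.
\]
Divide both sides of \eqref{conj} by $\prod_vt^{16+d(v)^2}$ and let $t\to\infty$. Both in $G$ and in the bicliques, the only assignments that survive are those in which the type of each vertex equals its degree. A pendant edge then has weight $1$. An edge between two distinct types in $\{2,3,4\}$, with signs $\eta$ and $\eta'$, has weight $1+\varepsilon\eta\eta'$.

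The left side therefore tends to $8(1+\varepsilon^3)$. On the right side, a pendant edge at the triangle vertex $u$ contributes $2^{1/d(u)}$. When we expand $\prod(1+\varepsilon\eta_u\eta_v)$ over the edges of a biclique and sum over the signs, only subgraphs with all degrees even remain. A nonempty subgraph of this kind has at least four edges. So a triangle edge $uv$ contributes $2^{1/d(u)+1/d(v)}(1+O(\varepsilon^4))$, and the right side tends to $8(1+O(\varepsilon^4))$. Choose $\varepsilon$ small and then $t$ large.
\end{IEEEproof}

\section{Historical Remarks}
\label{sec:hist}

The entropy approach to these questions began with Kahn's theorem \cite{Kahn} that $K_{d,d}$ maximizes the normalized number of independent sets among $d$-regular bipartite graphs. Galvin and Tetali \cite{GT} extended it to all targets, and Zhao \cite{Zhao} removed the bipartite hypothesis for independent sets. For arbitrary $G$ and unweighted $F$, Madiman and Tetali \cite{MT} proved that
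\[
\hom(G,F)\le\prod_v\hom(K_{p(v),p(v)},F)^{1/d(v)},\qquad p(v)=|P(v)| .
\]
The ordering and the grouping into stars in the proof of Theorem II are taken from their argument.

Sah, Sawhney, Stoner and Zhao proved \eqref{conj} for independent sets in \cite{SSSZ0}. In \cite{SSSZ} they proved it for triangle-free $G$, for complete graphs $F$ with any set of loops, and for antiferromagnetic models with two spins. Davies, Jenssen, Perkins and Roberts \cite{DJPR} treated the antiferromagnetic Potts model on cubic graphs. Lee, Oh and Seo \cite{LOS} handled all antiferromagnetic $F$ when $G$ arises from a bipartite graph by replacing vertices with cliques. Lee and Seo \cite{LS} proved the companion lower bound $\hom(G,F)\ge\prod_v\hom(K_{d(v)+1},F)^{1/(d(v)+1)}$ for all antiferromagnetic $F$, and recorded the biclique conjecture as open.

It is well known that a target with many components favors graphs with small components. Sernau \cite{Sernau} used this to find targets for which neither $K_{d,d}$ nor $K_{d+1}$ is extremal. Such targets have many positive eigenvalues. The new feature of \eqref{model} is that it produces the same effect with one positive eigenvalue, by using a translation symmetry in dimension proportional to $d$.

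The norm $\|F\|_{d,d}$ was brought into this subject by Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}. They showed that it governs the expected partition function of a random bipartite $d$-regular graph. The spectral definition of antiferromagnetism also comes from their work.

Revealing random samples in order to reduce correlations is a standard device; see Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. It was applied to mean-field bounds on free energy by Jain, Koehler and Risteski \cite{JKR}, and Eldan \cite{Eldan} obtained related bounds by stochastic localization. Step 5 in the proof of Theorem I belongs to this circle of ideas. Steps 2--4 are what allow us to handle arbitrarily many spins and arbitrarily small entries of $F$.

\section{Discussion}
\label{sec:disc}

Proposition I determines the order of $\Gamma(d)$, but not its leading constant. We have not tried to optimize the constants $\frac1{144}$ and $15$, and we do not know whether $\Gamma(d)/\log d$ converges.

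Theorem III gives a positive gap only for extremely large $d$, and its model has a very large number of spins. The least $d$ with $\Gamma(d)>0$ is unknown, and in particular our results leave the cubic case open. They also leave open whether, for each fixed antiferromagnetic model, $K_{d,d}$ is extremal once $d$ is large enough.

Finally, the problem of describing all biclique-maximizing models, raised in \cite{SSSZ}, remains. Having one positive eigenvalue was already known not to be necessary \cite{SSSZ}. Theorem III shows that it is not sufficient either.

\end{document}
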